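# Control of General Fork-Join Processing Networks with Known Task Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fork-join processing network, each job consists of tasks that are tied by precedence constraints and processed by designated servers. We study the scheduling of such networks, with any number of job types and arbitrary precedence constraints, when task sizes are random and are revealed on arrival. An explicit convex program determines the optimal average holding cost at every load, up to a logarithmic factor and an additive term that is polylogarithmic in the load parameter. The constants do not depend on the size or topology of the network. The lower bound covers policies that anticipate the future, and the upper bound is achieved by an online, non-preemptive policy. In particular, for $d$ servers in series at load $\rho\ge1/2$, the optimal mean number of jobs is $d+\sqrt d/(1-\rho)$ up to logarithmic factors. With exponential sizes, first-in-first-out service gives $d\rho/(1-\rho)$. For a fixed network in heavy traffic, we also find the exact asymptotic optimal cost under a tail condition, with any number of bottlenecks.

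*Key words:* fork-join processing network; size-based scheduling; tandem queues; heavy traffic

## 1. Introduction

A fork-join processing network serves jobs whose tasks are partially ordered. Unordered tasks can run at the same time, and a task can start only after its predecessors are complete. Production lines, job shops, data-processing pipelines, and diagnostic testing in hospitals all have this structure.

Özkan [17] derives an asymptotically optimal scheduling policy for networks with one layer of parallel shared servers. At each review epoch, a linear program (LP) divides the workload of every server among the job types. The argument relies on the fact that scheduling does not affect the limiting workloads. This fails when one heavily loaded server feeds another, and [17] leaves open both heavily loaded join servers and the general networks of Nguyen [16].

We study these general networks when the controller sees the task sizes of a job on its arrival and may reorder jobs freely. With one exponential server, this information reduces congestion by only a factor $\log(1/(1-\rho))$; see [6]. In a network it can be worth much more.

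To see why, consider $d$ servers in series. At any time, some servers have recently received too much work and the others too little. It helps to delay a job whose tasks are long at the first group and short at the second. About half of all jobs fit this pattern at a majority of the servers, and the typical margin is of order $\sqrt d$. Delaying one such job therefore corrects every server by about $1/\sqrt d$ on average. Fluctuations of size $1/(1-\rho)$ at all $d$ servers can then be absorbed by about $\sqrt d/(1-\rho)$ delayed jobs.

Our main contribution turns this observation into matching bounds for arbitrary precedence constraints. To each job type $j$ we attach a norm $\psi_j$ determined by its partial order, and we define

$$\Gamma:=\max\Big\{\sum_i \frac{p_i}{1-\rho_i}\;:\;p\ge0,\ \ \psi_j(p)\le h_j\text{ for all }j\Big\}.\tag{1}$$

Here $\rho_i$ is the load of server $i$ and $h_j$ is the holding cost rate of type $j$. Theorems 1 and 2 show that the optimal cost satisfies

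$$c\,\Gamma/\Lambda-CB\;\le\;\mathrm{OPT}\;\le\;C\,(\Lambda\Gamma+\Lambda^4B).$$

The quantity $\Lambda$ is logarithmic in the parameters of the network, and $B$ does not involve the factors $1/(1-\rho_i)$. Neither of the two factors of $\Lambda$ attached to $\Gamma$ can be improved. The result holds at every load, and its constants depend only on one regularity parameter of the size distributions. One consequence is that a line of $(1-\rho)^{-2}$ exponential servers can be run with mean delay $O(\log^4(1/(1-\rho)))$ per server. No policy achieves this for even one such server in isolation.

Our second contribution, Theorem 3, is the exact first-order optimal cost of a fixed network in heavy traffic. For sizes with Weibull-type tails, and for bounded sizes that can be arbitrarily small, the limit does not depend on the precedence constraints. In the bounded case, the LP of [17], with largest sizes in place of mean sizes, gives the answer for every topology.

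The main technical difficulty is that delaying randomly chosen jobs creates new fluctuations on shorter time scales. We correct fluctuations on all dyadic time scales at once, and we let each correction act on as many servers as its time scale allows. For the lower bound, we correlate the workloads with random signs that no single job can influence much.

Section 2 describes the model. Section 3 introduces the convex program and the lower bound, and Section 4 presents the proposed policy. Section 5 treats heavy traffic, and Section 6 discusses limitations. All proofs are in the appendices.

### 1.1. Literature Review

Nguyen [15, 16] proves heavy-traffic limits for fork-join networks under first-in-first-out (FIFO) service. Atar et al. [4], Özkan and Ward [18], and Özkan [17] obtain asymptotically optimal controls for particular topologies. Pedarsani et al. [19] allow general topologies and study throughput. For networks with several bottlenecks, the approach of Harrison [11] leads to a multidimensional Brownian control problem. Budhiraja and Ghosh [7] prove convergence to its value for a class of networks without synchronization, and Ata et al. [3] solve such problems numerically. These studies do not select jobs by their individual sizes.

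For a single server, shortest remaining processing time first is optimal [22], and its heavy-traffic behavior is well understood [5, 6, 9, 14, 21]. Chen and Dong [8] show that two priority classes capture much of the gain. The idea of storing the workload in a few very large jobs, which we use for Theorem 3, comes from this literature. Heavy-traffic optimality with known sizes extends to multiserver queues [10] and to generalized switches under complete resource pooling [25]. Both have one stage of service and one effective bottleneck. We know of no earlier characterization of the optimal cost with known sizes for general precedence constraints and several bottlenecks.

Three tools from other areas enter our policy. Random delays on a hierarchy of time scales go back to Leighton et al. [13]; see also [2, 24]. Balancing size vectors by reordering jobs is classical in makespan scheduling [23]. The majority vote with random sign flips is the encoding used in classical random access codes with shared randomness [1].

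### 1.2. Notation

We write $x^+=\max\{x,0\}$, and $\|\cdot\|_\alpha$ is the $\ell_\alpha$ norm. A *uniform sign* takes the values $\pm1$ with equal probability. Processes are zero at negative times. The moving average of a function $f$ is $\mathcal M_sf(t)=s^{-1}\int_{t-s}^tf(u)\,du$. The letters $c$ and $C$ denote positive constants that may change from line to line. Except in the proof of Theorem 3, they depend only on the parameter $\kappa$ of Assumption 1.

## 2. Model Description

There are $I$ servers and $J$ job types. Type $j$ has a finite nonempty set $\mathcal V_j$ of tasks with a strict partial order $\prec$. Task $v$ belongs to type $j(v)$ and is processed by server $i(v)$. The set $\mathcal V^i=\{v:i(v)=i\}$ is nonempty for each $i$. Different types may use the servers in different orders, so the network need not be feedforward. We let $n=\max_j|\mathcal V_j|$.

### 2.1. Stochastic Primitives

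Type $j$ jobs arrive according to a Poisson process with rate $\lambda_j>0$. Task $v$ of a job has a strictly positive size distributed as $x_v$, with mean $m_v$. All arrival processes and sizes are independent. Let

$$\rho_v=\lambda_{j(v)}m_v,\qquad \rho_i=\sum_{v\in\mathcal V^i}\rho_v,\qquad \varepsilon_i=1-\rho_i.$$

We assume that $\varepsilon_i>0$ for all $i$. We let $A_i(t)$ denote the total size of the server $i$ tasks of the jobs that arrive in $[0,t]$.

**Assumption 1.** *There is a $\kappa\ge1$ such that:*

1. *$\mathbf E\,e^{x_v/\kappa}\le2$ for all $v$;*
2. *$a_v:=\mathbf E|x_v-\mathrm{median}(x_v)|\ge1/\kappa$ for all $v$;*
3. *distinct tasks of the same type use distinct servers.*

This assumption is in force for Theorems 1 and 2. It implies $1/\kappa\le m_v\le\kappa$. Hence the arrival rate of tasks for server $i$, denoted by $\nu_i$, lies in $[\rho_i/\kappa,\kappa]$.

Each task receives a sign $\chi_v$, equal to $1$ if its size is above the median and to $-1$ if it is below. Ties are randomized so that $\chi_v$ is uniform. Then

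$$\mathbf E[x_v\mid\chi_v]=m_v+a_v\chi_v.\tag{2}$$

### 2.2. Network Dynamics and Scheduling Control

The network starts empty. An *admissible policy* divides the unit capacity of each server among those of its tasks that have arrived and whose predecessors are complete. It may preempt, idle, randomize, and anticipate the future. A policy is *online* if it uses only the types and sizes of the jobs that have already arrived, together with independent randomization. A job leaves when all of its tasks are complete.

### 2.3. Objective

Let $N_j(t)$ be the number of type $j$ jobs present and let $L(t)=\sum_jh_jN_j(t)$, where $h_j>0$. We define

$$\mathrm{Cost}(\pi)=\limsup_{t\to\infty}\frac1t\,\mathbf E\int_0^tL(s)\,ds,\qquad \mathrm{OPT}=\inf_{\pi\text{ admissible}}\mathrm{Cost}(\pi).$$

All of our upper bounds use online, non-preemptive policies. The theorems therefore remain true if the infimum is restricted to such policies.

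With $\underline\varepsilon=\min_i\varepsilon_i$ and $\underline\lambda=\min\{1,\lambda_1,\dots,\lambda_J\}$, we set

$$M=\frac{3IJ}{\underline\varepsilon\,\underline\lambda},\qquad\Lambda=\log M,\qquad \bar h=\sum_jh_j\lambda_j,\qquad B=\frac{n\bar h}{\underline\lambda^2}.$$

Thus $B$ is the cost of delaying every job by $n/\underline\lambda^2$ time units. Note that $\bar h/\kappa\le\sum_jh_j\le B/n$.

## 3. Lower Bound

### 3.1. Approximating Convex Program

A set $U\subseteq\mathcal V_j$ is an *up-set* if $u\in U$ and $u\prec v$ imply $v\in U$. The up-sets are exactly the possible sets of unfinished tasks of a job. For $z\in\mathbb R^{\mathcal V_j}$, let

$$\psi_j(z)=\mathbf E\max_{U\text{ up-set}}\ \sum_{v\in U}z_v\xi_v,$$

where the $\xi_v$ are independent uniform signs. For $p\in\mathbb R^I$, we write $\psi_j(p)$ for the value at $z_v=p_{i(v)}$. This completes the definition of $\Gamma$ in (1).

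A *selection rule* for type $j$ is a possibly randomized map $\xi\mapsto U(\xi)\subseteq\mathcal V_j$. Its *advantage* at task $v$ is $b_v=\mathbf E[\xi_v\mathbb 1\{v\in U(\xi)\}]$.

**Lemma 1.**

1. *If $|z_v|\le|z'_v|$ for all $v$, then $\psi_j(z)\le\psi_j(z')$. Moreover, $\psi_j(z)\ge\max\{\|z\|_2/4,\|z\|_\infty/2\}$.*
2. *If no two tasks are ordered, then $\psi_j(z)=\|z\|_1/2$. If the tasks are totally ordered, then $\psi_j(z)\le2\|z\|_2$.*
3. *The rule that selects a given set of $k$ tasks when their signs have a positive sum has advantage at least $1/(4\sqrt k)$ at each of them.*
4. *There are numbers $0\le q_j\le4\sqrt n/\underline\varepsilon$ and selection rules that take only up-sets as values, with advantages $b_v\ge0$, such that*

$$\sum_jh_jq_j\le\Gamma,\qquad\sum_{v\in\mathcal V^i}q_{j(v)}b_v\ge\frac1{\varepsilon_i}\quad\text{for all }i.\tag{3}$$

By Part 2, the program (1) is an LP when all tasks of a job are parallel, as in [17]. For job shops, it is within a constant factor of a second-order cone program. Part 4 is the dual description of $\Gamma$: holding about $q_j$ jobs of each type is enough to absorb a fluctuation of size $1/\varepsilon_i$ at each server.

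### 3.2. Lower Bound at Every Load

**Theorem 1.** *Under Assumption 1, every admissible policy $\pi$ satisfies*

$$\mathrm{Cost}(\pi)\ge\frac{c\,\Gamma}{\Lambda}-Cn\sum_jh_j.$$

The proof is in Appendix C.1.

## 4. Proposed Policy

### 4.1. Intuition Behind the Proposed Policy

When a job arrives, the policy gives each of its tasks a planned time. If the work planned for every server is smooth enough, each task is finished shortly after its planned time. Precedence constraints can then be met by spacing out the planned times.

We smooth the planned work by holding some tasks back. The next lemma lets one random selection serve different purposes at different servers.

**Lemma 2.** *Fix $y\in[-1,1]^{\mathcal V_j}$ and a selection rule $U$ with advantages $b_v$. Let $\sigma_v$ be independent signs with means $y_v$, independent of the job, and put $\xi_v=\sigma_v\chi_v$. Then $\xi$ is uniform, and*

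$$\mathbf E[x_v\mathbb 1\{v\in U(\xi)\}]=m_v\mathbf P(v\in U(\xi))+a_vb_vy_v\quad\text{for all }v.$$

The first term on the right does not depend on $y$, and the second can be chosen separately for each task.

Over a time of length $s$, the input of a server fluctuates by about $\sqrt s$, and about $s$ jobs are available to be held. An advantage of order $1/\sqrt s$ is therefore enough. By Lemma 1, one majority vote can serve about $s$ consecutive tasks of a job. Holding those tasks for time $s$ costs $O(1)$ per task. Each short time scale therefore costs $O(n)$ per job, up to logarithms. On the longest time scale we use the rules of Lemma 1, Part 4.

### 4.2. Formal Definition of the Proposed Policy

We first describe how planned times are executed.

**Definition 1.** Fix $R,\Delta>0$ and $\gamma\in(0,1/2]$. A *planning rule* assigns, online, a planned time to every task of each job that arrives in $[0,R)$. The assignment is made when the job arrives. No planned time precedes the arrival, and if $u\prec v$, the planned time of $v$ exceeds that of $u$ by at least $\Delta$. The *allowance* of a job is the time from its arrival to its last planned time, plus $\Delta$.

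The *induced policy* divides time into epochs of length $R$ and restarts the rule in each epoch. Each server orders its tasks by epoch and then by planned time, with ties broken by arrival time and task number. It processes them in this order without preemption. A task starts as soon as its planned time has come, its predecessors are complete, and the previous task in the order is complete.

An epoch is *smooth* if, for every server and every closed interval of length $s\ge0$, the tasks of that epoch planned in the interval have total size at most $(1-\gamma)s+\Delta/2$.

**Proposition 1.** *Suppose that all allowances are at most $D$, where $D\ge1$, and that $R\ge\max\{4D^2/\gamma,1/\underline\lambda\}$. Let $Y$ be the total work of an epoch and let $\zeta=(2R+Y)\mathbb 1\{\text{the epoch is not smooth}\}$. If $\mathbf E\zeta^2\le1$, then the induced policy has cost at most*

$$\frac1R\,\mathbf E\sum_{\text{jobs of an epoch}}(\text{holding cost rate})\times(\text{allowance})+3\bar h.$$

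We now fix the parameters of the proposed rule. Let $K$ be a sufficiently large constant depending only on $\kappa$, and put

$$\Delta=K\Lambda^3/\underline\lambda^2,\qquad s_\ell=2^\ell\Delta,\qquad\beta=1/(5\Lambda),\qquad\gamma=\underline\varepsilon/2.$$

Number the tasks of each type $k(v)=0,1,2,\dots$ in an order compatible with $\prec$. A *level $\ell$ block* consists of the tasks of one type with the same value of $\lfloor k(v)/2^\ell\rfloor$. Define

$$o_v=k(v)\Delta+\sum_{\ell\ge0}s_\ell\lfloor k(v)/2^\ell\rfloor,\qquad \bar o=\Delta+\max_vo_v,\qquad\tau_v=\bar o-o_v.$$

Then $\Delta\le\tau_v\le\bar o\le n\Delta(2+\log_2n)$.

Take $q_j$ and $b_v$ from Lemma 1, Part 4. For $v\in\mathcal V^i$, let

$$\phi_v=\frac{q_{j(v)}b_v}{\sum_{u\in\mathcal V^i}q_{j(u)}b_u}.$$

These shares sum to one at each server, and (3) gives $\phi_v\le q_{j(v)}b_v\varepsilon_i$.

Let $\ell_j$ be the least $\ell\ge0$ with $s_\ell\ge\max\{\bar o,K\Lambda^2q_j/\lambda_j\}$. Type $j$ has the *modes* $0,1,\dots,\ell_j$ and one further mode $*$, with $s_*=s_{\ell_j}$. Since $2^{\ell_j}\le\max\{4n^2,8\sqrt n/\underline\varepsilon\}\le M^2$, there are at most $1/\beta$ modes.

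In a numbered mode $\ell$, the selection rule $U_\ell(\xi)$ is the union of the level $\ell$ blocks on which $\xi$ has a positive sum. In mode $*$, it is the rule of Lemma 1, Part 4. For each mode, let $b_{v\ell}$ be the advantage and let $f_{v\ell}=\mathbf P(v\in U_\ell(\xi))$. Finally, let $D=\bar o+\max_js_{\ell_j}$ and $R=4D^2/\gamma$.

**Definition 2.** The proposed policy $\pi^*$ is induced by the following planning rule. Consider a type $j$ job that arrives at time $t$.

**Step 1.** Choose each mode with probability $\beta$. With the remaining probability, choose no mode and hold no task.

**Step 2.** If mode $\ell$ is chosen, form $\xi$ as in Lemma 2 with the values $y_{v\ell}(t)$ defined below. Hold the tasks in $U_\ell(\xi)$.

**Step 3.** The *ready time* of task $v$ is $t+s_\ell$ if it is held and $t$ otherwise. Its planned time is its ready time plus $o_v$.

It remains to define $y_{v\ell}$. Let $G_v(t)$ be the total size of the copies of task $v$ with ready time at most $t$. With $j=j(v)$ and $i=i(v)$, and for $t\ge0$, define

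$$\bar G_v(t)=\rho_vt-\beta\lambda_j\sum_{\text{modes }\ell}\int_{(t-s_\ell)^+}^t\big(m_vf_{v\ell}+a_vb_{v\ell}y_{v\ell}(t')\big)dt',\tag{4}$$

$$X_v=G_v-\bar G_v,\qquad X_i=\sum_{v\in\mathcal V^i}X_v,\qquad W_i(t)=\sup_{t'\le t}\Big(X_i(t)-X_i(t')-\frac{\varepsilon_i}2(t-t')\Big),$$

$$Z_v(t)=X_v(t-\Delta)-X_v(t-\tau_v)+\phi_vW_i(t-\tau_v).$$

The targets of the modes are

$$u_{v\ell}(t)=\begin{cases}\frac12\big(Z_v(t)-Z_v(t-s_\ell)\big),&0\le\ell<\ell_j,\\ X_v(t-\Delta)-X_v(t-\tau_v),&\ell=\ell_j,\\ \phi_vW_i(t-\tau_v),&\ell=*.\end{cases}$$

We let $y_{v\ell}(t)$ be $u_{v\ell}(t)/(\beta\lambda_ja_vb_{v\ell}s_\ell)$ truncated to $[-1,1]$, with $0/0=0$.

The value $y_{v\ell}(t)$ depends only on the history up to time $t-\Delta$, so the definition is not circular.

The rule also has the spacing required by Definition 1. Suppose that $u\prec v$. Then $o_v-o_u\ge\Delta$, which suffices unless $u$ is held and $v$ is not. This cannot happen in mode $*$, because the held set is an up-set. In mode $\ell$ it can happen only if $u$ and $v$ lie in different level $\ell$ blocks, and then $o_v-o_u\ge\Delta+s_\ell$.

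### 4.3. Near-Optimality of the Proposed Policy

**Theorem 2.** *Under Assumption 1,*

$$\mathrm{Cost}(\pi^*)\le C(\Lambda\Gamma+\Lambda^4B).$$

*Consequently, by Theorem 1, $\mathrm{Cost}(\pi^*)\le C(\Lambda^2\,\mathrm{OPT}+\Lambda^4B)$.*

The proof is in Appendix C.2. The next result evaluates the bounds for a basic family of networks.

**Corollary 1.** *Consider one job type with $h=1$ that passes through $d$ stages in series. Each stage forks into $k$ parallel tasks, which join before the next stage. Every task has its own server and has mean size $1$. Let Assumption 1 hold and let $\rho\in[1/2,1)$ be the arrival rate. Then*

$$\frac{\min\{d,\sqrt{kd}\}}{3(1-\rho)}\le\Gamma\le\frac{4\min\{d,\sqrt{kd}\}}{1-\rho}.$$

*For a tandem line, that is, $k=1$, and for all $d$ and $\rho$,*

$$c\Big(d+\frac{\sqrt d}{(1-\rho)\Lambda}\Big)\le\mathrm{OPT}\le C\Big(d\Lambda^4+\frac{\Lambda\sqrt d}{1-\rho}\Big).$$

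For comparison, a tandem line with exponential sizes holds $d\rho/(1-\rho)$ jobs on average under FIFO. No policy that ignores sizes does better, since the order of service is then irrelevant and idling only postpones departures.

Both factors of $\Lambda$ attached to $\Gamma$ are necessary. For one exponential server, $\mathrm{OPT}$ has order $\Gamma/\Lambda$ by [6].

For the other factor, take $d=1$, $k=\lceil\varepsilon^{-1/2}\rceil$ with $\varepsilon=1-\rho$, and sizes equal to $1/2$ or $3/2$ with equal probability. Then $\Gamma=2/\varepsilon$ and $\Lambda^4B=o(\Gamma)$ as $\varepsilon\to0$. The number of jobs at time $t$ is at least $\frac23\max_i(A_i(t)-A_i(t-s)-s)$. For $s\ge\log k$, the mean of this maximum is at least $c\sqrt{s\log k}-\varepsilon s$. Optimizing over $s$ gives $\mathrm{OPT}\ge c\Lambda\Gamma$.

## 5. Asymptotic Optimality in Heavy Traffic

For a fixed network, the logarithmic gap can be closed once the tails of the size distributions are specified. This section does not use Assumption 1. In particular, a job may visit a server several times.

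### 5.1. A Sequence of Fork-Join Networks

Consider networks indexed by $r\to\infty$ that differ only in their arrival rates.

**Assumption 2.** *We have $\lambda_j^r\to\lambda_j>0$ and $r\varepsilon_i^r\to\theta_i\in(0,\infty]$. There are constants $g_v\in(0,\infty)$ for which one of the following holds.*

*(a) For some $\alpha\in[1,\infty)$ and all $v$, $x^{-\alpha}\log\mathbf P(x_v>x)\to-g_v^{-\alpha}$ as $x\to\infty$. We then put $c_r=(\log r)^{1/\alpha}$.*

*(b) For all $v$, the smallest and largest points of the support of $x_v$ are $0$ and $g_v$. We then put $\alpha=\infty$ and $c_r=1$.*

Case (a) includes exponential, gamma, and phase-type sizes, all with $\alpha=1$. Case (b) includes uniform sizes on $[0,g_v]$.

For $y\in\mathbb R^{\mathcal V_j}$, let $\bar y\in\mathbb R^I$ be the vector of server totals, so that $\bar y_i=\sum_{v\in\mathcal V_j\cap\mathcal V^i}y_v$. Write $x^j=(x_v)_{v\in\mathcal V_j}$. Let $\tilde X$ be a driftless Brownian motion with covariance matrix $\sum_j\lambda_j\mathbf E[\bar x^j(\bar x^j)^\top]$, and put

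$$\tilde W_i=\sup_{t\ge0}\big(\tilde X_i(t)-\theta_it\big),$$

with $\tilde W_i=0$ if $\theta_i=\infty$. This is the limiting stationary workload vector of the network without precedence constraints.

### 5.2. The Limit of the Optimal Cost

For $w\in\mathbb R^I_+$, define

$$z(w)=\min\Big\{\sum_jh_j\big\|(u_v/g_v)_{v\in\mathcal V_j}\big\|_\alpha\;:\;u\ge0,\ \sum_{v\in\mathcal V^i}u_v=w_i\text{ for all }i\Big\}.$$

The function $z$ is nondecreasing, positively homogeneous, subadditive, and Lipschitz.

**Theorem 3.** *Under Assumption 2, for arbitrary precedence constraints,*

$$\lim_{r\to\infty}\frac{c_r}r\,\mathrm{OPT}^r=\mathbf E\,z(\tilde W).$$

*A sequence of online, non-preemptive policies attains this limit.*

The proof, including the policy, is in Appendix C.3. When $\alpha=\infty$, the function $z$ is the convex program of [17] with service rates $1/g_v$. When $\alpha=1$, we have $z(w)=\sum_iw_i\min_{v\in\mathcal V^i}h_{j(v)}/g_v$, and the servers decouple.

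For a fixed exponential tandem line, the limit is therefore linear in $d$. This agrees with Corollary 1, because in the present limit $\log r$ is much larger than $d$.

## 6. Limitations and Open Problems

Our policies use the task sizes, so we do not settle the control problem of [17] for general networks with unobserved service times. Independence and nondegeneracy of the sizes are essential to Lemma 2.

We have not optimized the constants or the power $\Lambda^4$. The term $B$ grows with the number of tasks of a job. For wide precedence graphs at moderate loads, it can exceed the optimal cost.

The rules in Lemma 1, Part 4, can be taken to be mixtures of rules that select an up-set of maximum weight (see Appendix A.1). Applying such a rule is a minimum cut computation [20]. We do not study the complexity of computing the constants $q_j$, $b_{v*}$, and $f_{v*}$ in advance.

## Appendix A. Proofs of the Lemmas and the Corollary

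### A.1. Proof of Lemma 1

The function $\psi_j$ is convex and is unchanged when any coordinate changes sign. This gives the monotonicity. Keeping one coordinate gives $\psi_j(z)\ge\|z\|_\infty/2$.

Let $S=\sum_vz_v\xi_v$. Since $\mathbf ES^4\le3\|z\|_2^4$, Hölder's inequality gives

$$\mathbf E|S|\ge\|z\|_2/\sqrt3.\tag{5}$$

Both $\emptyset$ and $\mathcal V_j$ are up-sets, so $\psi_j(z)\ge\mathbf ES^+\ge\|z\|_2/4$. This proves Part 1. For Part 3, take $z$ to be the indicator of the given set. By symmetry the advantage is $\mathbf ES^+/k$, and (5) applies.

If no two tasks are ordered, every set is an up-set. If they are totally ordered, the maximum is over partial sums, and Doob's inequality applies. This proves Part 2.

For Part 4, let $\mathcal B_j\subset\mathbb R^I$ be the set of advantage vectors of up-set valued rules for type $j$. Here $b_v$ is placed in coordinate $i(v)$ and the other coordinates are zero. The set $\mathcal B_j$ is a polytope. A linear function $p\cdot b$ is maximized on it by selecting an up-set that maximizes $\sum_{v\in U}p_{i(v)}\xi_v$. Hence its support function is $\psi_j$, and $\mathcal B_j$ is invariant under coordinate sign changes.

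Let $w_i=1/\varepsilon_i$. By the definition of $\Gamma$ and homogeneity,

$$p\cdot w\le\Gamma\max_j\psi_j(p)/h_j\qquad\text{for all }p\in\mathbb R^I.$$

Therefore $w/\Gamma$ lies in the convex hull of the sets $\mathcal B_j/h_j$. That is, $w=\sum_jq_jb^j$ with $b^j\in\mathcal B_j$, $q_j\ge0$, and $\sum_jh_jq_j=\Gamma$. Replacing the coordinates of each $b^j$ by their absolute values gives (3).

If some $q_j$ exceeds $4\sqrt n/\underline\varepsilon$, lower it to this value and use the rule of Part 3 on $\mathcal V_j$. Type $j$ alone then satisfies the constraint at each of its servers. ∎

### A.2. Proof of Lemma 2

Given $\sigma$, the vector $\xi$ is uniform, so $\xi$ and $\sigma$ are independent. By (2), $\mathbf E[x_v\mid\sigma,\xi]=m_v+a_v\sigma_v\xi_v$. Multiply by $\mathbb 1\{v\in U(\xi)\}$ and take expectations. ∎

### A.3. Proof of Corollary 1

A nonempty up-set consists of part of one stage and all later stages. Doob's inequality gives $\psi(\mathbf 1)\le k+2\sqrt{kd}$. Taking $p$ constant gives the lower bound on $\Gamma$.

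By monotonicity, $\psi(p)$ is at least half the sum of $p$ over any one stage, so $\psi(p)\ge\|p\|_1/(2d)$. Also $\psi(p)\ge\|p\|_2/4\ge\|p\|_1/(4\sqrt{kd})$. These give the upper bound.

For $k=1$, a job stays at least as long as the sum of its sizes, so $\mathrm{OPT}\ge d/2$. Moreover, $B\le2d$. Now combine Theorems 1 and 2. ∎

### A.4. A Tail Bound

We use the following standard form of Bernstein's inequality.

**Lemma 3.** *Give each job that arrives in a bounded interval a weight $\omega_k\ge0$, determined by its own data and randomization and by the history before its arrival. Let $\bar\omega$ be the compensator of $\sum_k\omega_k$ at the end of the interval. Suppose that the compensator of $\sum_k(e^{\omega_k/\kappa}-1)$ is at most a constant $\varsigma$. Then*

$$\mathbf P\Big(\Big|\sum_k\omega_k-\bar\omega\Big|>x\Big)\le2\exp\Big(-\min\Big\{\frac{x^2}{4\kappa^2\varsigma},\frac x{2\kappa}\Big\}\Big).$$

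*Proof.* For $|\theta|\le1/\kappa$ and $\omega\ge0$, we have $e^{\theta\omega}-1-\theta\omega\le\kappa^2\theta^2(e^{\omega/\kappa}-1)$. The exponential supermartingale of the marked point process gives $\mathbf E\exp(\theta(\sum_k\omega_k-\bar\omega))\le e^{\kappa^2\theta^2\varsigma}$. Apply Markov's inequality and optimize over $\theta$. ∎

## Appendix B. Proof of Proposition 1

Measure time from the start of epoch $k$. Let $Q_k\ge0$ be the least number such that all jobs of earlier epochs are complete by time $D+Q_k$. Later epochs never delay earlier ones, so $Q_k$ is independent of the data of epoch $k$.

*Smooth epochs.* Consider a virtual system that contains only the tasks of epoch $k$. Each server works at speed $1-\gamma$, receives tasks at their planned times, serves them in order, and ignores precedence. By smoothness, every task finishes within $\Delta/(2(1-\gamma))\le\Delta$ of its planned time. Hence the virtual schedule respects precedence.

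Let $\varphi(t)=\max\{t,D+Q_k+(1-\gamma)t\}$. This function has slope at least $1-\gamma$. It therefore maps the virtual service interval of a task to an interval at least as long as the task's size. The image begins no earlier than $D+Q_k$ and no earlier than the planned time. By induction in the order of planned times, each real task finishes no later than $\varphi$ of its virtual completion time.

Consequently, a job with arrival time $t$ and allowance $T$ has sojourn time at most

$$\varphi(t+T)-t\le T+Q_k+D\,\mathbb 1\{t\le D/\gamma\}.$$

The epoch is complete by $\varphi(R+D)$, which gives $Q_{k+1}\le(Q_k+D-\gamma R)^+\le(Q_k-\gamma R/2)^+$.

*Other epochs.* By time $R+D+Q_k$, all earlier epochs are complete and all planned times of epoch $k$ have passed. From then on, the unfinished task of epoch $k$ that comes first in the order is always in service. So the epoch is complete by $R+D+Q_k+Y$. Every sojourn time is at most $Q_k+\zeta_k$, where $\zeta_k$ is the value of $\zeta$ in this epoch, and $Q_{k+1}\le Q_k+Y$.

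*Averaging.* In both cases $Q_{k+1}\le(Q_k+\zeta_k-\gamma R/2)^+$. The $\zeta_k$ are i.i.d., $Q_0=0$, and $\gamma R/2\ge2$. Kingman's bound [12] for this Lindley recursion gives

$$\mathbf EQ_k\le\frac{\mathrm{Var}\,\zeta}{2(\gamma R/2-\mathbf E\zeta)}\le\frac12.$$

The sum of the holding cost rates of the jobs of an epoch has mean $\bar hR$. Its $L^2$ norm is at most $2\bar hR$, because $\lambda_jR\ge1$. The terms $Q_k$, $D\mathbb 1\{t\le D/\gamma\}$, and $\zeta_k$ therefore add at most $\bar hR/2$, $\bar hR/4$, and $2\bar hR$ to the expected cost of the epoch. Dividing by $R$ proves the claim. ∎

## Appendix C. Theorem Proofs

### C.1. Proof of Theorem 1

Let $p$ be optimal in (1). By Lemma 1, for every $j$,

$$\max_{v\in\mathcal V_j}p_{i(v)}\le2h_j,\qquad\sum_{v\in\mathcal V_j}p_{i(v)}^2\le16h_j^2.\tag{6}$$

**Step 1: Discarding servers.** Let $K_1\ge2$ be a large constant. Set $p_i=0$ if $\varepsilon_i>1/(K_1\Lambda)$, or if $p_i\varepsilon_i>h_j/n$ for some type $j$ that uses server $i$. In the second case $p_i/\varepsilon_i<np_i^2/h_j$. By (6), the two cases lower the objective by at most $2K_1\Lambda n\sum_jh_j$ and $16n\sum_jh_j$. The new $p$ is feasible and satisfies

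$$\sum_i\frac{p_i}{\varepsilon_i}\ge\Gamma-C\Lambda n\sum_jh_j,\qquad\sum_{v\in\mathcal V_j}p_{i(v)}\varepsilon_{i(v)}\le h_j.\tag{7}$$

From now on, $i$ ranges over the servers that were not discarded.

Let $R=M^3$. Consider only the jobs that arrive in $[0,R]$, under any admissible schedule. We will prove

$$\frac1R\int_0^R\mathbf EL(t)\,dt\ge\frac c\Lambda\sum_i\frac{p_i}{\varepsilon_i}-C\bar h.\tag{8}$$

The schedule may depend on any additional randomness, so (8) applies to the jobs of each interval $[kR,(k+1)R]$ under $\pi$. Together with (7), this proves the theorem.

In this proof, $W_i(t)$ denotes the total remaining size of all server $i$ tasks of the jobs present. The process $I_i(t)=t-A_i(t)+W_i(t)$ is the time that server $i$ has not spent on these jobs. It is nonnegative and nondecreasing.

**Step 2: Test signs.** For a window length $s_i$ and $t\in[s_i,R]$, consider the server $i$ tasks that arrive in $(t-s_i,t]$. Let $k_i$ be their number and let $S$ be the sum of their signs $\chi$. Let $\xi_i(t)$ be the sign of $S$, with ties broken by an independent uniform sign attached to server $i$.

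Let $\mathcal G$ be generated by the arrival times and types. Given $\mathcal G$, the sign $\xi_i(t)$ is uniform. By symmetry and (5), each task in the window has

$$\mathbf E[\chi\,\xi_i(t)\mid\mathcal G]=\frac{\mathbf E[|S|\mid\mathcal G]}{k_i}\in\Big[\frac1{\sqrt{3k_i}},\frac1{\sqrt{k_i}}\Big].\tag{9}$$

The count $k_i$ is Poisson with mean $\nu_is_i$, and $\nu_i\ge1/(2\kappa)$. By (2) and (9), there is a constant $c_1\in(0,1]$ such that, whenever $\nu_is_i\ge1$,

$$\mathbf E\big[\xi_i(t)\big(A_i(t)-A_i(t-s_i)-s_i\big)\big]\ge c_1\sqrt{s_i}.\tag{10}$$

Choose $s_i=(c_1/(8\varepsilon_i))^2$. Then $(c_1K_1\Lambda/8)^2\le s_i\le R/(2n)$. Take $K_1$ so large that $\nu_is_i\ge1$ and $\mathbf P(k_i<\nu_is_i/2)\le M^{-9}$.

**Step 3: The contribution of one job.** We claim that, for deterministic $|u_i|\le p_i$, $t\in[0,R]$, and $t_i\in[s_i,R]$,

$$\mathbf E\sum_iu_i\xi_i(t_i)W_i(t)\le C\Lambda\,\mathbf EL(t)+C\bar h.\tag{11}$$

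Write $\xi_i=\xi_i(t_i)$, and put $u_i=0$ for discarded servers. For a type $j$ job with sizes $x_v$, define

$$F=\max_{U\text{ up-set}}\sum_{v\in U}u_{i(v)}\xi_{i(v)}x_v\ge0.$$

The unprocessed fractions of the job's tasks are nondecreasing along $\prec$. Their vector is therefore a convex combination of indicators of up-sets. So a job that is present contributes at most $F$ to the sum in (11), whatever the schedule.

Let $\mathcal E\in\mathcal G$ be the event that $k_i\ge\nu_is_i/2$ for all $i$. Then $\mathbf P(\mathcal E^c)\le M^{-8}$. Condition on $\mathcal G$, and suppose that $\mathcal E$ holds.

Given also the sizes and signs of this job, the $\xi_{i(v)}$ are independent, by Assumption 1, Part 3. By (9), their means are at most $k_{i(v)}^{-1/2}\le C\varepsilon_{i(v)}$ in absolute value. Couple them with uniform signs, so that each differs from its partner with probability at most $C\varepsilon_{i(v)}$. Lemma 1 and (7) give

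$$\mathbf E[F\mid\mathcal G]\le\psi_j(p)\,\mathbf E\max_{v\in\mathcal V_j}x_v+C\sum_{v\in\mathcal V_j}p_{i(v)}\varepsilon_{i(v)}\le C\Lambda h_j,$$

where we used $\mathbf E\max_vx_v\le\kappa\log(2n)$.

Given $\mathcal G$, the pairs $(\xi_{i(v)},x_v)$ are independent over $v\in\mathcal V_j$. Reveal them one at a time. The resulting martingale differences of $F$ are at most $p_{i(v)}(x_v+m_v)$ in absolute value. By Assumption 1, Part 1, their conditional moment generating functions are at most $\exp(C\theta^2p_{i(v)}^2)$ when $|\theta|p_{i(v)}\le c$. With (6), this gives

$$\mathbf E\big[\exp\big(c(F-\mathbf E[F\mid\mathcal G])/h_j\big)\,\big|\,\mathcal G\big]\le2.$$

Hence $\mathbf E[(F-C_1\Lambda h_j)^+\mid\mathcal G]\le h_j/R$ on $\mathcal E$, for a large constant $C_1$. On $\mathcal E^c$ we have $\mathbf E[F\mid\mathcal G]\le2\kappa nh_j$.

Sum these bounds over all jobs that arrive in $[0,R]$, using the Cauchy–Schwarz inequality on $\mathcal E^c$. The expected sum of the terms $(F-C_1\Lambda h_j)^+$ is at most $\bar h+Cn\bar hRM^{-4}\le C\bar h$. The terms $C_1\Lambda h_j$ of the jobs present sum to $C_1\Lambda L(t)$. This proves (11).

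Similarly, the bound $x_v\le C\Lambda+(x_v-C\Lambda)^+$ and (6) give

$$\mathbf E\sum_ip_iW_i(t)\le Cn\Lambda\,\mathbf EL(t)+C\bar h.\tag{12}$$

**Step 4: Work balance.** For $t\in[s_i,R]$,

$$W_i(t)-W_i(t-s_i)=\big[A_i(t)-A_i(t-s_i)-s_i\big]+\big[I_i(t)-I_i(t-s_i)\big].$$

Multiply by $p_i(R-t)\xi_i(t)$, integrate over $t$, sum over $i$, and take expectations. After a change of variables, the left side is

$$\int_0^R\mathbf E\sum_ip_i\Big[(R-t)\mathbb 1\{t\ge s_i\}\xi_i(t)-(R-t-s_i)^+\xi_i(t+s_i)\Big]W_i(t)\,dt.$$

By two applications of (11), this is at most $CR\int_0^R(\Lambda\mathbf EL(t)+\bar h)\,dt$.

For the right side, note that

$$\int_{s_i}^R(R-t)\big[I_i(t)-I_i(t-s_i)\big]dt\le s_i\int_0^RI_i(t)\,dt,\qquad\mathbf EI_i(t)=\varepsilon_it+\mathbf EW_i(t).$$

By (10), the right side is at least

$$\sum_ip_i\Big(\frac{c_1\sqrt{s_i}R^2}8-\frac{s_i\varepsilon_iR^2}2\Big)-\sum_ip_is_i\int_0^R\mathbf EW_i(t)\,dt.$$

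The first sum equals $(c_1^2R^2/128)\sum_ip_i/\varepsilon_i$. By (12) and $ns_i\le R$, the second is at most $CR\int_0^R(\Lambda\mathbf EL(t)+\bar h)\,dt$. Rearranging gives (8). ∎

### C.2. Proof of Theorem 2

We show that an epoch is smooth with high probability and then apply Proposition 1. For the analysis, let the rule run with arrivals on $[0,2R]$. The extra jobs only increase the planned work, and all planned times of the real jobs lie in $[0,2R]$. All times below are at most $2R$.

**Step 1: Fluctuations of $X$.** Fix $0\le t'<t$. Give each type $j(v)$ job the weight $x_v\mathbb 1\{\text{its task }v\text{ has ready time in }(t',t]\}$. The weights sum to $G_v(t)-G_v(t')$. By Lemma 2, their compensator is $\bar G_v(t)-\bar G_v(t')$.

A weight is zero unless the job arrives in $(t',t]$, or has some mode $\ell$ and arrives in $(t'-s_\ell,t-s_\ell]$. Modes are independent of sizes. So Lemma 3 applies with $\varsigma=2\lambda_{j(v)}(t-t')$. The tasks in $\mathcal V^i$ belong to distinct types, so it also applies to $X_i$, with $\varsigma=2\kappa(t-t')$.

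Take a union bound over integer times. The bound extends to all times because $G_v$ is nondecreasing and $\bar G_v$ is Lipschitz with constant $2\rho_v$. For $K_0\ge C$, we find that, outside an event of probability at most $CR^2M^{1-cK_0}$,

$$|X(t)-X(t')|\le K_0\sqrt{\Lambda(|t-t'|+\Lambda)}\tag{13}$$

for all $t,t'$ and for $X$ equal to any $X_v$ or $X_i$.

Since $R\le(KM)^C$, we can take $K_0=C\log K$ and make the exceptional probability at most $c(IR)^{-4}$, with $c$ as small as we wish. Also $\mathbf E(2R+Y)^4\le C(IR)^4$. Thus $\mathbf E\zeta^2\le1$ will follow once we show that (13) implies smoothness. Assume (13) in Steps 2 and 3. Observe that $K_0/\sqrt K$ is arbitrarily small when $K$ is large.

**Step 2: No truncation occurs.** By (13),

$$W_i(t)\le\sup_{s\ge0}\big(K_0\sqrt{\Lambda(s+\Lambda)}-\varepsilon_is/2\big)\le CK_0^2\Lambda/\varepsilon_i.\tag{14}$$

Let $s\ge\Lambda$. Over a time of at most $s$, the process $W_i$ rises by at most the oscillation of $X_i$. It falls by at most that oscillation plus

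$$\min\{\varepsilon_is,\ CK_0^2\Lambda/\varepsilon_i\}\le CK_0\sqrt{\Lambda s}.$$

Therefore

$$|Z_v(t)-Z_v(t')|\le CK_0\sqrt{\Lambda s}\qquad\text{if }|t-t'|\le s\text{ and }s\ge\Lambda.\tag{15}$$

For every numbered mode, $|u_{v\ell}|\le CK_0\sqrt{\Lambda s_\ell}$. This follows from (15) when $\ell<\ell_j$, and from (13) and $\tau_v\le s_{\ell_j}$ when $\ell=\ell_j$. On the other hand, Lemma 1, Part 3, gives $b_{v\ell}\ge2^{-\ell/2}/4$, and so

$$\beta\lambda_ja_vb_{v\ell}s_\ell\ge\frac{\underline\lambda\sqrt{\Delta s_\ell}}{20\kappa\Lambda}=\frac{\sqrt{K\Lambda s_\ell}}{20\kappa}.$$

For mode $*$, (14) and $\phi_v\le q_jb_v\varepsilon_i$ give

$$|u_{v*}|\le CK_0^2\Lambda q_jb_v,\qquad\text{while}\qquad\beta\lambda_ja_vb_vs_*\ge\frac{K\Lambda q_jb_v}{5\kappa}.$$

For large $K$, it follows that $\beta\lambda_ja_vb_{v\ell}y_{v\ell}=u_{v\ell}/s_\ell$ in every mode.

**Step 3: Smoothness.** We have $\mathcal M_{2s}f(t)=\frac12(\mathcal M_sf(t)+\mathcal M_sf(t-s))$. Hence, for $\ell<\ell_j$,

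$$\mathcal M_{s_\ell}u_{v\ell}=\mathcal M_{s_\ell}Z_v-\mathcal M_{s_{\ell+1}}Z_v.$$

The targets of the modes $\ell_j$ and $*$ add up to $Z_v$. The sum over all modes therefore telescopes:

$$\sum_{\text{modes }\ell}\mathcal M_{s_\ell}u_{v\ell}=\mathcal M_\Delta Z_v.$$

Substituting into (4) gives

$$G_v(t)=\Big[\rho_vt^+-\beta\rho_v\sum_\ell f_{v\ell}\min\{t^+,s_\ell\}\Big]+X_v(t)-\mathcal M_\Delta Z_v(t).\tag{16}$$

The bracket has slope at most $\rho_v$. By (13), (15), and the definition of $Z_v$,

$$\big|X_v(t)-\mathcal M_\Delta Z_v(t)-X_v(t-\tau_v)+\phi_vW_i(t-\tau_v)\big|\le CK_0\sqrt{\Lambda\Delta}.$$

Evaluate this at $t-o_v$ and sum over $v\in\mathcal V^i$. We have $o_v+\tau_v=\bar o$, $\sum_v\phi_v=1$, and $|\mathcal V^i|\le\kappa/\underline\lambda$. For large $K$, we obtain

$$\Big|\sum_{v\in\mathcal V^i}(X_v-\mathcal M_\Delta Z_v)(t-o_v)-(X_i-W_i)(t-\bar o)\Big|\le\frac{CK_0\sqrt{\Lambda\Delta}}{\underline\lambda}\le\frac\Delta4.$$

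The function $(X_i-W_i)(t)=\inf_{t'\le t}(X_i(t')+\varepsilon_i(t-t')/2)$ increases by at most $\varepsilon_is/2$ over a time $s$. The work planned for server $i$ up to time $t$ is $\sum_{v\in\mathcal V^i}G_v(t-o_v)$. By (16), its increase over a time $s$ is at most

$$\rho_is+\varepsilon_is/2+\Delta/2\le(1-\gamma)s+\Delta/2.$$

The same bound holds for closed intervals by taking limits. So the epoch is smooth.

**Step 4: Cost.** The allowance of a type $j$ job is at most $\bar o$, plus $s_\ell$ if it has mode $\ell$. Its mean is at most $\bar o+3\beta s_{\ell_j}$. By the choice of $\ell_j$, $s_{\ell_j}\le2\bar o+2K\Lambda^2q_j/\lambda_j$. Proposition 1 gives

$$\mathrm{Cost}(\pi^*)\le C\bar h\bar o+C\Lambda\sum_jh_jq_j\le C\Lambda^4B+C\Lambda\Gamma.\qquad∎$$

### C.3. Proof of Theorem 3

In this proof, constants may depend on the network but not on $r$, and we drop the superscript $r$. Choose $\kappa$ with $\mathbf Ee^{x_v/\kappa}\le2$ for all $v$. Let $\hat A_i(t)=A_i(t)-\rho_it$. The functional central limit theorem gives $r^{-1}\hat A(r^2\,\cdot)\Rightarrow\tilde X$.

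For small $|\theta|$, the process $\exp(\theta\hat A_i(t)-C\theta^2t)$ is a supermartingale. Apply the maximal inequality with $\pm\theta$ a small multiple of $1/r$. For each $c_0>0$, this gives a $c>0$ such that, for large $r$ and all $x,t_0\ge0$,

$$\mathbf P\Big(\sup_{s\ge t_0r^2}\big(|\hat A_i(s)|-c_0s/r\big)>xr\Big)\le2e^{-c(x+t_0)}.\tag{17}$$

**Lower bound.** Fix $\eta,t_0>0$. For $t\ge t_0r^2$, let

$$V_i(t)=\sup_{0\le s\le t_0r^2}\big(A_i(t)-A_i(t-s)-s\big).$$

Consider the jobs that arrive in $(t-t_0r^2,t]$ and are still present at time $t$. Under any policy, their server $i$ tasks have total size at least $V_i(t)$. By the monotonicity of $z$ and the triangle inequality, $z(V(t))$ is at most the sum of $h_j\|x^j/g\|_\alpha$ over these jobs, where the division is coordinatewise. Hence

$$z(V(t))\le(1+\eta)c_rL(t)+\sum_{\text{jobs arriving in }(t-t_0r^2,t]}h_j\big(\|x^j/g\|_\alpha-(1+\eta)c_r\big)^+.$$

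In case (b), the last sum is zero. In case (a), independence gives $\mathbf E\exp(\theta\|x^j/g\|_\alpha^\alpha)<\infty$ for all $\theta<1$. Each summand then has mean $O(r^{-1-\eta/2})$, and the sum has mean $o(r)$.

The law of $V(t)$ does not depend on $t$. By time reversal, $V(t)/r$ converges in law to $(\sup_{s\le t_0}(\tilde X_i(s)-\theta_is))_i$, with coordinate zero when $\theta_i=\infty$. Apply Fatou's lemma, and then let $t_0\to\infty$ and $\eta\to0$. This gives $\liminf_r(c_r/r)\mathrm{OPT}\ge\mathbf Ez(\tilde W)$.

**Upper bound.** Fix $0<\eta<\min\{1,\min_i\theta_i/4\}$ and let $\gamma=\eta/r$. For large $r$, we have $\varepsilon_i-2\gamma\ge\varepsilon_i/2\ge c_0/r$, where $c_0\in(0,1]$ does not depend on $\eta$.

*Step 1: The jobs to be held.* Call a pair $(j,y)$ with $y\in\mathbb R_+^{\mathcal V_j}$ *attainable* if every neighborhood $\mathcal O$ of $y$ satisfies

$$\mathbf P(x^j/c_r\in\mathcal O)\ge r^{-1+2\delta}$$

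for some $\delta>0$ and all large $r$.

In case (a), for every $\delta'>0$,

$$\mathbf P\big(y_v<x_v/c_r\le y_v+\delta'\big)=r^{-(y_v/g_v)^\alpha+o(1)}.$$

So every $y\ge0$ with $\|y/g\|_\alpha<1$ is attainable. In case (b), every corner of $\prod_v[0,g_v]$ is attainable. In both cases, the set $\mathcal K=\{w\ge0:z(w)\le1\}$ is the closed convex hull of the points $\bar y/h_j$ with $(j,y)$ attainable.

Define the cone $\mathcal C=\{w:w_i\ge\eta\|w\|_\infty/2\text{ for all }i\}$. The compact set $\mathcal S=\{w\in\mathcal C:z(w)=1/(1+\eta)\}$ lies in the interior of $\mathcal K$. It therefore lies in the interior of the convex hull of finitely many points $\bar y^k/h_{j_k}$, $k=1,\dots,k_0$, with $(j_k,y^k)$ attainable.

Choose a small ball $\mathcal O_k$ around each $y^k$, and put

$$P_k=\mathbf P(x^{j_k}/c_r\in\mathcal O_k),\qquad e^k=\frac{\mathbf E[\bar x^{j_k}\mid x^{j_k}/c_r\in\mathcal O_k]}{c_rh_{j_k}}.$$

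If the balls are small enough, the convex hull of the $e^k$ contains $\mathcal S$ for all large $r$. So, for each $w\in\mathcal C$, there are numbers $\mu_k(w)\ge0$ with

$$\sum_k\mu_k(w)e^k=w,\qquad\sum_k\mu_k(w)=(1+\eta)z(w).\tag{18}$$

We take the solution with the least Euclidean norm, which is measurable in $w$. Fix $\delta\in(0,1/2)$ with $P_k\ge r^{-1+2\delta}$ for all $k$ and all large $r$.

*Step 2: The planning rule.* Let

$$H=r^{2-\delta},\qquad\Delta=r^{1-\delta/4},\qquad D=H+n\Delta,\qquad R=4D^2/\gamma.$$

Within an epoch, define

$$W_i(t)=\sup_{t'\le t}\big(A_i(t)-A_i(t')-(1-2\gamma)(t-t')\big),$$

$$S(t)=\sup_{t'\le t}\big(\eta\|W(t')\|_\infty-\gamma(t-t')\big),\qquad Z_i=W_i+S.$$

Since $S\le Z_i\le2S/\eta$, we have $Z(t)\in\mathcal C$. The process $A_i-W_i$ increases at rate at most $1-2\gamma$, and $S$ decreases at rate at most $\gamma$. Hence

$$(A_i-Z_i)(t)-(A_i-Z_i)(t')\le(1-\gamma)(t-t')\qquad\text{for }t'\le t.\tag{19}$$

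A job that arrives at time $t$ draws $k$ uniformly from $\{1,\dots,k_0\}$. If it has type $j_k$ and its size vector lies in $c_r\mathcal O_k$, it is held with probability

$$\min\Big\{1,\ \frac{k_0\,\mu_k(Z(t-))}{c_rh_{j_k}\lambda_{j_k}P_kH}\Big\}.$$

Otherwise it is not held. The planned time of its task $v$ is $t+k(v)\Delta+H\mathbb 1\{\text{held}\}$, where $k(v)$ is the task number of Section 4.2.

*Step 3: Smoothness.* As before, let the rule run on $[0,2R]$. Let $A_v(t)$ be the task $v$ work that has arrived by time $t$, and let $A'_v(t)$ be the part that belongs to held jobs. Apply Lemma 3 with a union bound over integer times. Outside an event of probability smaller than every power of $r$, all increments of $A_v$ and $A'_v$ over a time $s$ differ from their compensators by at most $(\log r)^2\sqrt{s+1}$. We work off this event.

As in (14), $W_i\le C(\log r)^4/\varepsilon_i$, and so $Z_i\le Cr(\log r)^4$. Since $P_kH\ge r^{1+\delta}$, no holding probability is truncated when $r$ is large. By (18), the compensator of $\sum_{v\in\mathcal V^i}A'_v$ therefore has density $Z_i/H$.

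As in (15), $W_i$ changes by at most $C(\log r)^2\sqrt H=o(\Delta)$ over any time of at most $H$. The same holds for $S$, because $\gamma H=o(\Delta)$, and hence for $Z_i$. Therefore, uniformly in $t$,

$$\sum_{v\in\mathcal V^i}\big(A'_v(t)-A'_v(t-H)\big)=\mathcal M_HZ_i(t)+o(\Delta)=Z_i(t)+o(\Delta).\tag{20}$$

The work planned for server $i$ by time $t$ is $\sum_{v\in\mathcal V^i}G_v(t-k(v)\Delta)$, where $G_v(t)=A_v(t)-A'_v(t)+A'_v(t-H)$. Because $Z_i/H=o(1)$, the function $G_v(t)-\rho_vt^+$ changes by $o(\Delta)$ over any time of at most $n\Delta$. Hence, for $0\le t'\le t$, the work planned in $(t',t]$ is at most

$$\sum_{v\in\mathcal V^i}\big(G_v(t)-G_v(t')\big)+o(\Delta)\le(1-\gamma)(t-t')+o(\Delta),$$

by (19) and (20). The epoch is thus smooth for large $r$. Since $R$ is polynomial in $r$, we also have $\mathbf E\zeta^2\le1$ for large $r$.

*Step 4: Cost.* The allowance of a job is at most $n\Delta+H\mathbb 1\{\text{held}\}$. Proposition 1 and (18) show that the cost is at most

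$$\frac{1+\eta}{c_r}\sup_t\big(\mathbf Ez(W(t))+z(\mathbf 1)\,\mathbf ES(t)\big)+O(\Delta),\tag{21}$$

and $\Delta=o(r/c_r)$.

For $0\le t'\le t$, the definition of $W_i$ and the bound $\varepsilon_i-2\gamma\ge c_0/r$ give

$$W_i(t')-\frac{t-t'}r\le2\sup_{0\le s\le t}\Big(|\hat A_i(t)-\hat A_i(t-s)|-\frac{c_0s}{2r}\Big).$$

By time reversal and (17), $\mathbf ES(t)\le C\eta r$, where $C$ does not depend on $\eta$.

Again by time reversal, $W(t)$ is stochastically smaller than the vector $W^\infty$ with coordinates $\sup_{s\ge0}(\hat A_i(s)-(\varepsilon_i-2\gamma)s)$. The bound (17) makes $W^\infty/r$ uniformly integrable, and it shows that times $s\ge t_0r^2$ are negligible when $t_0$ is large. The functional central limit theorem then gives

$$r^{-1}\mathbf Ez(W^\infty)\to\mathbf E\,z\Big(\big(\sup_{s\ge0}(\tilde X_i(s)-(\theta_i-2\eta)s)\big)_i\Big).$$

As $\eta\to0$, the right side tends to $\mathbf Ez(\tilde W)$ by dominated convergence. By (21), $\limsup_r(c_r/r)\mathrm{OPT}\le\mathbf Ez(\tilde W)$. Letting $\eta$ tend to zero slowly with $r$ gives a single sequence of policies that attains the limit. ∎

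## References

[1] Ambainis A, Leung D, Mančinska L, Ozols M (2008) Quantum random access codes with shared randomness. arXiv:0810.2937.

[2] Andrews M, Fernández A, Harchol-Balter M, Leighton T, Zhang L (2000) General dynamic routing with per-packet delay guarantees of O(distance + 1/session rate). *SIAM J. Comput.* 30.

[3] Ata B, Guang J, Harrison JM, Si N (2026) Diffusion-based policies for dynamic control of stochastic processing networks. arXiv:2608.14289.

[4] Atar R, Mandelbaum A, Zviran A (2012) Control of fork-join networks in heavy traffic. *Proc. 50th Allerton Conference.*

[5] Banerjee S, Budhiraja A, Puha AL (2022) Heavy traffic scaling limits for shortest remaining processing time queues with heavy tailed processing time distributions. *Ann. Appl. Probab.* 32.

[6] Bansal N (2005) On the average sojourn time under M/M/1/SRPT. *Oper. Res. Lett.* 33.

[7] Budhiraja A, Ghosh AP (2012) Controlled stochastic networks in heavy traffic: Convergence of value functions. *Ann. Appl. Probab.* 22.

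[8] Chen Y, Dong J (2021) Scheduling with service-time information: The power of two priority classes. arXiv:2105.10499.

[9] Gromoll HC, Kruk Ł, Puha AL (2011) Diffusion limits for shortest remaining processing time queues. *Stochastic Systems* 1.

[10] Grosof I, Scully Z, Harchol-Balter M (2018) SRPT for multiserver systems. *Performance Evaluation* 127–128.

[11] Harrison JM (2000) Brownian models of open processing networks: Canonical representation of workload. *Ann. Appl. Probab.* 10.

[12] Kingman JFC (1962) Some inequalities for the queue GI/G/1. *Biometrika* 49.

[13] Leighton FT, Maggs BM, Rao SB (1994) Packet routing and job-shop scheduling in O(congestion + dilation) steps. *Combinatorica* 14.

[14] Lin M, Wierman A, Zwart B (2011) Heavy-traffic analysis of mean response time under shortest remaining processing time. *Performance Evaluation* 68.

[15] Nguyen V (1993) Processing networks with parallel and sequential tasks: Heavy traffic analysis and Brownian limits. *Ann. Appl. Probab.* 3.

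[16] Nguyen V (1994) The trouble with diversity: Fork-join networks with heterogeneous customer population. *Ann. Appl. Probab.* 4.

[17] Özkan E (2020) Control of fork-join processing networks with multiple job types and parallel shared resources. arXiv:2002.01496.

[18] Özkan E, Ward AR (2019) On the control of fork-join networks. *Math. Oper. Res.* 44.

[19] Pedarsani R, Walrand J, Zhong Y (2017) Robust scheduling for flexible processing networks. *Adv. Appl. Probab.* 49.

[20] Picard JC (1976) Maximal closure of a graph and applications to combinatorial problems. *Management Sci.* 22.

[21] Puha AL (2015) Diffusion limits for shortest remaining processing time queues under nonstandard spatial scaling. *Ann. Appl. Probab.* 25.

[22] Schrage L (1968) A proof of the optimality of the shortest remaining processing time discipline. *Oper. Res.* 16.

[23] Sevast'janov SV (1994) On some geometric methods in scheduling theory: A survey. *Discrete Appl. Math.* 55.

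[24] Shmoys DB, Stein C, Wein J (1994) Improved approximation algorithms for shop scheduling problems. *SIAM J. Comput.* 23.

[25] Xie R, Scully Z, Righter R, Grosof I (2026) Optimal scheduling in generalized switch in heavy traffic. arXiv:2609.17735.
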